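\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{maintheo}{Main Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\Delta}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{PULSATING WAVES AND FREE BOUNDARIES OF THE POROUS MEDIUM EQUATION IN PERIODIC FLOWS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

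\begin{abstract}
We study the porous medium equation advected by an arbitrary smooth, steady, periodic, incompressible flow, in any dimension. For every direction and every positive speed there is a unique pulsating wave. Its free boundary has finite width above a critical speed and not below it, and the critical speed is given by the rotation set of the streamlines. Above that speed the wave attracts all front-like solutions, together with their free boundaries. We then let the period of the flow tend to zero, for arbitrary compactly supported data. The waves give the microscopic profile of the front. The supports, however, converge to the support of the homogenized solution only when the rotation set is trivial. We bound their limit in every dimension and identify it in dimension two.
\end{abstract}

\section{Introduction}
This paper is about nonnegative solutions of
\begin{equation}
\partial_tT-\D(T^{m+1})+V(X)\cdot\nabla T=0,\qquad X\in\R^d,
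\tag{AD-E}\label{eq:ADE}
\end{equation}
where $m>0$ and $d\geq2$. The flow $V$ is smooth, $\Z^d$-periodic, divergence free and of mean zero; nothing else is assumed on it. One may think of $T$ as the temperature of a moving medium whose conductivity vanishes with $T$, such as a hot plasma ($m=5/2$). The pressure $p=\frac{m+1}{m}T^m$ solves
\begin{equation}
\partial_tp+V\cdot\nabla p=mp\D p+|\nabla p|^2,
\label{eq:pressure}
\end{equation}
and the set $\{p>0\}$ may have a free boundary.

For $V=0$ this is the porous medium equation (PME), see \cite{Vaz}. Write $z=(t,X)$ and, for $\xi=ce$ with $c>0$ and $|e|=1$,
$$
L_\xi(z)=\xi\cdot X+|\xi|^2t=cs,\qquad s=X\cdot e+ct .
$$
The planar waves $[L_\xi]^+$ solve the PME, and they are the local model for every regular piece of its free boundary \cite{KKV}.

Monsaingeon, Novikov and Roquejoffre \cite{MNR} asked what becomes of these waves in a flow. They treated two-dimensional shear flows $V=(\alpha(y),0)$, with $e=(1,0)$ and $m\neq1$. For each $c>-\min\alpha$ they built a wave with a free boundary and with slope $c$ at infinity. They did not decide whether this bound on $c$ is optimal, and they proved uniqueness only for positive approximations of the wave. Monsaingeon \cite{Mon} computed the waves numerically from the Cauchy problem with planar data, and Kim and Zhang \cite{KZ2} proved that the free boundary of that Cauchy problem is locally $\mathcal C^{1,\alpha}$. Beyond shear flows, pulsating waves are classical for reaction-diffusion equations with linear diffusion \cite{Xin,BH}, and Lou \cite{Lou} constructed them for a one-dimensional PME with periodic reaction. We know of no earlier result on waves of \eqref{eq:ADE} in a flow that is not a shear, nor on their stability.

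We address four questions. (i) For which speeds and directions do waves exist, and are they unique? (ii) When does their free boundary have finite width? (iii) Do they describe other solutions? (iv) Seen from far away, is the free boundary of \eqref{eq:ADE} that of the PME?

\begin{defi}
A wave with slope $\xi=ce$ is a nonzero solution on $\R\times\R^d$ of the form $p(t,X)=P(X\cdot e+ct,X)$, where $P$ is $\Z^d$-periodic in its second argument and $P(s,\cdot)\to0$ uniformly as $s\to-\infty$.
\end{defi}
Neither monotonicity nor any behavior at $+\infty$ is imposed. Let $\Phi_t$ be the flow map of $\dot X=V(X)$. The answers involve its \emph{rotation set} and the associated \emph{critical speed}:
$$
\Rot=\Big\{\int_{\T^d}V\,\dd\pi:\ \pi\text{ a $\Phi$-invariant probability measure}\Big\},\qquad c_*(e)=\max_{v\in\Rot}(-v\cdot e).
$$
The set $\Rot$ is compact and convex and contains $0$. For the shear flows above, $c_*(e)=-\min\alpha$. If all streamlines are bounded, as for the cellular flow $\nabla^\perp(\sin2\pi x\sin2\pi y)$, then $\Rot=\{0\}$ and $c_*\equiv0$.

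\begin{maintheo}\label{main:waves}
For every direction $e$ and every $c>0$ there is a wave with slope $ce$, unique up to time translation. Its profile is nondecreasing in $s$ and, after a translation, $P(s,X)=cs+O(s^{-\gamma})$ as $s\to+\infty$ for some $\gamma>0$. Moreover:
\begin{enumerate}
\item if $c>c_*(e)$, then $P$ vanishes for $s$ near $-\infty$, so the free boundary lies in a strip $\{|s|\leq C\}$;
\item if $c<c_*(e)$, there is a point $X$ such that $P(s,X)>0$ for all $s$.
\end{enumerate}
\end{maintheo}

Let $Q_r(z)=\,]t-r,t+r[\,\times B_r(X)$. We measure the distance from a solution to the wave near a point $z$ by
$$
d_\xi(p,z)=\inf_q\sum_{r=1}^\infty2^{-r}\min\Big\{1,\sup_{Q_r(z)}|p-q|\Big\},
$$
where $q$ runs over the waves with slope $\xi$. The \emph{translates} of solutions $p_j$ at points $z_j=(t_j,X_j)$ are the solutions $p_j(t_j+t,\lfloor X_j\rfloor+X)$, where $\lfloor X_j\rfloor\in\Z^d$ is the integer part. We say that $d_\xi(p_j,z_j)\to0$ \emph{with convergence of the supports} if, in addition, whenever a subsequence of the translates converges locally uniformly, their space-time supports converge to that of the limit. Convergence of sets is meant in the sense of Kuratowski.

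\begin{maintheo}\label{main:stability}
Let $p_0\geq0$ be continuous and bounded on each half-space $\{X\cdot e\leq A\}$. Assume that $p_0$ vanishes for $X\cdot e$ near $-\infty$, and that $p_0(X)\sim cX\cdot e$ uniformly as $X\cdot e\to+\infty$, with $c>0$. Let $p$ be the solution with datum $p_0$, and let $z_j=(t_j,X_j)$ be any points with $t_j\to\infty$ and $p(z_j)=1$. Then $X_j\cdot e\sim-ct_j$, and:
\begin{enumerate}
\item $\inf\{X\cdot e:\ p(t,X)>0\}\sim-\max\{c,c_*(e)\}\,t$ as $t\to\infty$;
\item if $c>c_*(e)$, then $d_{ce}(p,z_j)\to0$, with convergence of the supports;
\item if $e=(1,0,\dots,0)$ and $p_0$ is $1$-periodic in $X_2,\dots,X_d$, then $d_{ce}(p,z_j)\to0$ whatever $c>0$.
\end{enumerate}
\end{maintheo}
Part 3 contains the stability of the waves of \cite{MNR} in their cylinder. Part 1 shows that below the critical speed the free boundary separates from the bulk of the solution.

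We turn to question (iv). Let $p_0\not\equiv0$ be continuous, nonnegative and compactly supported. Let $p^\eps$ be the solution with datum $p_0$ and flow $V(X/\eps)$, and let $\bar p$ be the solution of the PME with the same datum. Denote their supports in $[0,\infty[\,\times\R^d$ by $S^\eps$ and $S$. For $E\subset\R^d$ put
$$
\Cone(E)=\{(\sigma,\sigma v):\ \sigma\geq0,\ v\in E\}.
$$
A free boundary point of $\bar p$ with $t>0$ is \emph{regular} if, near it, the free boundary is a smooth hypersurface, $\bar p$ is smooth up to it, and $\nabla\bar p\neq0$. Let $G$ be the open set of those $X$ above which there is a regular point $(h(X),X)$, and let $\xi(X)=\nabla\bar p(h(X),X)$. The set $G$ contains the exterior of a ball \cite[Theorem 2]{KKV}; see \cite{LWZ} for further criteria. For $X\in G$ let $h^\eps(X)$ be the first time at which $p^\eps(\cdot,X)=\eps$.

\begin{maintheo}\label{main:homog}
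As $\eps\to0$, $p^\eps\to\bar p$ locally uniformly in $\{t>0\}$, and the following hold.
\begin{enumerate}
\item If $\ext\Rot$ is the set of extreme points of $\Rot$, then
\begin{equation}
S+\Cone(\ext\Rot)\ \subset\ \liminf S^\eps\ \subset\ \limsup S^\eps\ \subset\ S+\Cone(\Rot).
\label{eq:supports}
\end{equation}
If $d=2$, or if $V$ has a constant direction, then $S^\eps\to S+\Cone(\Rot)$. In any dimension, $S^\eps\to S$ if and only if $\Rot=\{0\}$.
\item Let $p_\eps(z)=\eps^{-1}p^\eps(\eps z)$, which solves \eqref{eq:ADE}. Every sequence $\eps\to0$ has a subsequence along which, for almost every $X\in G$,
\begin{equation}
d_{\xi(X)}\Big(p_\eps,\frac{(h^\eps(X),X)}{\eps}\Big)\to0 .
\label{eq:profile}
\end{equation}
\item If $X\in G$ and $\xi(X)=ce$ with $c>c_*(e)$, then \eqref{eq:profile} holds for the whole family. If moreover the cone $(h(X),X)-\Cone(\Rot)$ meets $S$ only at its vertex, it holds with convergence of the supports.
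\end{enumerate}
\end{maintheo}
Thus the flow disappears from the limit equation but not from the limit free boundary. When $\Rot=\{0\}$, both conditions in part 3 hold at every regular point.

\begin{rmk}
Some questions remain open here. We do not determine the width of the free boundary when $c=c_*(e)$, and we do not study its smoothness. For $c\leq c_*(e)$, convergence to the wave is proved only at almost every point, or for transversally periodic data. For $d\geq3$ the two bounds in \eqref{eq:supports} may differ, although their time slices have the same convex hulls.
\end{rmk}

The core of the paper is a Liouville theorem.
\begin{theo}\label{theo:liouville}
Let $\xi=ce$ with $c>c_*(e)$, and let $p$ solve \eqref{eq:ADE} on $\R\times\R^d$. Assume that, as $\eps\to0$, $\eps p(\cdot/\eps)\to[L_\xi]^+$ locally uniformly, and $p(\cdot/\eps)\to0$ locally uniformly in $\{L_\xi<0\}$. Then $p$ is a wave with slope $\xi$.
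\end{theo}

Section~\ref{sec:barriers} proves two propagation estimates. Above any positive level the flow acts only as a bounded perturbation of the diffusion, while below a small level information travels with velocities close to $\Rot$. In Section~\ref{sec:existence} we construct the waves; the regularization on finite domains and the flux identity follow the scheme of \cite{MNR}. In Section~\ref{sec:flat} we show that flatness of a solution at a large scale persists down to the period of the flow. The strategy of borrowing regularity from the homogenized equation is due to Avellaneda and Lin \cite{AvL}, in the quantitative form of Armstrong and Smart \cite{AS}. It was applied to elliptic free boundary problems in \cite{AK,Fel}. Our homogenized input is the flatness theorem of Kienzler, Koch and V\'azquez \cite{KKV}. The difficulty specific to \eqref{eq:ADE} is that the solution need not vanish ahead of its front, so its size there has to be controlled at every scale. Section~\ref{sec:infinity} derives the behavior at infinity. Section~\ref{sec:uniqueness} proves uniqueness, by Kato's inequality, and Theorem~\ref{theo:liouville}, by the sliding method \cite{BN}. Sections~\ref{sec:limit} and~\ref{sec:stability} treat the Cauchy problem. For the role of rotation sets in the homogenization of linear transport, see \cite{BrH}.

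\section{Solutions and barriers}\label{sec:barriers}
A solution is always a nonnegative continuous weak solution, and we refer to it by its temperature or by its pressure. We write $Q_r=Q_r(0)$. Constants depend on $m,d,V$ and, when a slope is given, on $\xi$, locally uniformly in $\xi\neq0$. The equation is invariant under translations in $\R\times\Z^d$. If $p$ solves it, $\eps p(\cdot/\eps)$ solves it with the flow $V(X/\eps)$. We use four standard facts.

\smallskip\noindent\textbf{(F1)} The Cauchy--Dirichlet problem with continuous data in a smooth cylinder has a unique solution, and the comparison principle holds. Solutions are smooth where positive, and they are locally uniform limits of positive classical solutions. See \cite{AL,DB} and \cite[Section 2]{KZ2}.

\smallskip\noindent\textbf{(F2)} A solution in $Q_1$ is bounded and H\"older continuous in $Q_{3/4}$, with exponent and bounds depending only on $m$, $d$, $\|V\|_\infty$ and $\iint_{Q_1}T^{m+1}$. The H\"older estimate for bounded solutions is in \cite{KZ1,HZ}. The upper bound is Moser's iteration for $v=\max(T,1)$, in which the flow adds only a lower order term. The exponents are $q\mapsto q+2(q-m)/d$; starting from $m+2$ they give $\sup v\leq C(\iint v^{m+2})^{1/2}$ on nested cylinders, and interpolation lowers $m+2$ to $m+1$.

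\smallskip\noindent\textbf{(F3)} For two solutions let $w=[T_1-T_2]^+$, and write $[T_1^{m+1}-T_2^{m+1}]^+=aw$ with $0\leq a\leq mp_1$. Then
\begin{equation}
\mu[p_1,p_2]:=\D(aw)-\partial_tw-\nabla\cdot(Vw)
\label{eq:kato}
\end{equation}
is a nonnegative measure. This is Kato's inequality for classical solutions, and it passes to locally uniform limits.

\smallskip\noindent\textbf{(F4)} If $p(t,X)>0$, then $p(t+\sigma,\Phi_\sigma X)>0$ for all $\sigma>0$. Indeed $A(\sigma)\big[r(\sigma)^2-|Y-\Phi_\sigma X|^2\big]^+$ is a subsolution of \eqref{eq:pressure} in the variables $(\sigma,Y)$ when $A'=-2dmA^2$ and $r'=-\|\nabla V\|_\infty r$.

\smallskip
For the Cauchy problem we work in the class $p\leq C(1+t+|X|)$. Comparison holds there: test \eqref{eq:kato} with $(1+|X|^2)^{-N}$, $N$ large, and use Gronwall's lemma. Existence for our data follows by approximation, using constants or \eqref{eq:affine} below as barriers.

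The first estimate says that the flow cannot carry a fixed positive level over long distances.
\begin{lem}\label{lem:tail}
For each $k\in\,]0,1]$ there is $C_k$, nonincreasing in $k$, with the following property. Let $p\geq0$ be continuous on $[0,\tau]\times B_\rho(X_0)$ and solve \eqref{eq:pressure} where it is positive. Assume $p\leq A$ and $p(0,\cdot)\leq k$. If $J\geq1$ and $\rho\geq C_k\sqrt\tau\,(\sqrt A+J)$, then $p(t,X_0)\leq k+e^{-J}$ for $0\leq t\leq\tau$.
\end{lem}
\begin{proof}
As usual for mean-zero incompressible flows, $V\cdot\nabla T=\nabla\cdot(\Psi\nabla T)$ for a smooth periodic skew-symmetric matrix $\Psi$. Hence $\partial_tT=\nabla\cdot(\mathcal A\nabla T)$ with $\mathcal A=mp\,\mathrm{Id}-\Psi$.

Suppose $p\leq\lambda:=k+b$ on $[0,\tau]\times B_r(Y)$. Let $T_1<T_2$ be the temperatures corresponding to the pressures $k+b/2$ and $k+b$. On $\{T>T_1\}$ the matrix $\mathcal A/\lambda$ is bounded and uniformly elliptic, with constants depending only on $k$. So $v=[T-T_1]^+$, extended by zero to $t<0$, is a subsolution of a uniformly parabolic equation in the time variable $\lambda t$. Moser's local maximum estimate \cite{Lie} bounds $v(t,Y)^2$ by $C(k)$ times the mean of $v^2$ over $]t-r^2/\lambda,t[\,\times B_r(Y)$. Therefore
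$$
v(t,Y)^2\leq C(k)\,\frac{\lambda\tau}{r^2}\,(T_2-T_1)^2 .
$$
The map $p\mapsto T$ has bounded distortion on $[\lambda/2,\lambda]$. Hence $p(t,Y)\leq k+3b/4$ if $r=C'(k)\sqrt{\lambda\tau}$.

Thus the excess $b$ is multiplied by $3/4$ when the radius is decreased by $C'(k)\sqrt{(k+b)\tau}$. Start from $b=A$ and repeat until $b\leq e^{-J}$. The total decrease is at most $C_k\sqrt\tau(\sqrt A+J)$.
\end{proof}

\begin{cor}\label{cor:ancient}
Let $p\geq0$ be bounded and continuous on $\{t\leq t_0\}$, and solve \eqref{eq:pressure} where it is positive. If $\sup_{B_{\kappa|t|}}p(t,\cdot)\to0$ as $t\to-\infty$ for some $\kappa>0$, then $p\equiv0$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:tail} from time $t\to-\infty$, with $\rho=\kappa|t|/2$, $J=|t|^{1/4}$ and $k$ arbitrary.
\end{proof}

The second estimate concerns small values.
\begin{lem}\label{lem:barrier}
Let $\ell_1,\dots,\ell_N$ be smooth on $[t_1,t_0]\times\R^d$, and let $D=\{\max_i\ell_i\leq1\}$ be compact. Assume that on $D$
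$$
\partial_t\ell_i+V\cdot\nabla\ell_i\geq\kappa>0,\qquad|\nabla\ell_i|+|\D\ell_i|\leq K .
$$
There is $\eta=\eta(m,N,\kappa,K)>0$ such that any solution with $p\leq\eta$ on $D$ satisfies
$$
p\leq(N+1)\max_{D\cap\{t=t_1\}}p\qquad\text{on }\{\max_i\ell_i\leq0\}.
$$
\end{lem}
\begin{proof}
For $0<\delta\leq1$ define $F$ by $F'(\ell)=\delta\log(1+e^{\ell/\delta})$ and $F(-\infty)=0$. For $\ell\leq1$,
$$
0<F'\leq2,\qquad0<F''\leq1,\qquad\delta F''\leq F',\qquad F\leq CF',
$$
with $C$ absolute. Also $F(0)\leq\delta^2$ and $F(1)\geq1/2$. Put $q=\lambda(\delta+\sum_iF(\ell_i))$ and $\Gamma=\sum_iF'(\ell_i)>0$. On $D$ these inequalities give
$$
\partial_tq+V\cdot\nabla q\geq\lambda\kappa\Gamma,\qquad mq\D q+|\nabla q|^2\leq C(m,N,K)\lambda^2\Gamma .
$$
Fix $\lambda$, independent of $\delta$, so that $q$ is a strict supersolution, and let $\eta=\lambda/3$. Choose $\delta$ with $\lambda\delta>\max_{D\cap\{t=t_1\}}p$. Then $p<q$ at $t=t_1$ and where $\max_i\ell_i=1$. At a first contact point $p$ would be positive, hence smooth, and this is impossible. So $p<q$ on $D$. Finally $q\leq(N+1)\lambda\delta$ where $\max_i\ell_i\leq0$.
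\end{proof}

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item If $c'>c_*(e)$, there is a smooth periodic $\chi$ such that $\ell=X\cdot e+\chi(X)+c't$ satisfies $\inf(\partial_t\ell+V\cdot\nabla\ell)>0$.
\item For each $\kappa>0$ there are $\eta,K>0$ with the following property. Let
$$
D_\kappa(z_0)=\{(t_0-\sigma,X):\ \sigma\geq0,\ \dist(X,X_0-\sigma\Rot)\leq\kappa\sigma+K\}.
$$
If $t_1<t_0$ and a solution satisfies $p\leq\eta$ on $D_\kappa(z_0)\cap\{t\geq t_1\}$, then
$$
p(z_0)\leq K\max_{D_\kappa(z_0)\cap\{t=t_1\}}p .
$$
\end{enumerate}
\end{lem}
\begin{proof}
The first part is a standard averaging argument. Weak limits of averages along long orbit segments are invariant measures. So, for $\tau$ large, $\frac1\tau\int_0^\tau V(\Phi_tX)\cdot e\,\dd t>-c'$ for all $X$. This average equals $V\cdot(e+\nabla\chi)$ for
$$
\chi(X)=\int_0^\tau(1-t/\tau)\,V(\Phi_tX)\cdot e\,\dd t .
$$
For the second part take a net $\nu_1,\dots,\nu_N$ of the unit sphere. Let $\ell_i$ be given by the first part with direction $\nu_i$ and speed $c_*(\nu_i)+\kappa/2$, and subtract a constant so that $\ell_i(z_0)=0$. Since $c_*$ is the support function of $-\Rot$, the set $\{\max_i\ell_i\leq1,\ t\leq t_0\}$ lies in $D_\kappa(z_0)$ if the net is fine and $K$ is large. Apply Lemma~\ref{lem:barrier}.
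\end{proof}

We also recall that every $v\in\ext\Rot$ is the mean of $V$ for an ergodic measure, namely for any extreme point of the set of invariant measures with mean $v$. By Birkhoff's theorem there is then a point $Y$ with
\begin{equation}
\Phi_t(Y)/t\to v\qquad\text{as }t\to\pm\infty .
\label{eq:generic}
\end{equation}

\section{Waves on finite strips and on the whole space}\label{sec:existence}
Fix $\xi=ce$. Let $T(t,X)=U(s,X)$ be a solution for $s$ in an interval, with $U$ periodic in $X$. Denote by $\langle\cdot\rangle$ the mean in $X$, and put $f(s)=\langle U^{m+1}\rangle$. In the variables $(s,X)$, the operators $\partial_t$ and $\nabla$ become $c\partial_s$ and $\nabla_X+e\partial_s$. Averaging the equation shows that the flux
\begin{equation}
F=f'(s)-\langle(c+V\cdot e)U\rangle
\label{eq:flux}
\end{equation}
is constant. Let $g=\frac{m+1}{m}f^{m/(m+1)}$, the pressure of the temperature $f^{1/(m+1)}$. If $F=0$, then
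\begin{equation}
g'=\frac{\langle(c+V\cdot e)U\rangle}{\langle U^{m+1}\rangle^{1/(m+1)}}\quad\text{where }g>0,\qquad\text{so that}\quad|g'|\leq c+\|V\|_\infty .
\label{eq:g}
\end{equation}

\begin{theo}\label{theo:existence}
There is a wave with slope $\xi$ whose profile is nondecreasing in $s$.
\end{theo}
\begin{proof}
We begin with a remark. Suppose that $U$ is defined and nondecreasing for $s<s_0$. By (F2), $T(t-\tau,X)$ converges locally uniformly to a periodic stationary solution as $\tau\to+\infty$. Testing its equation with $T^{m+1}$ shows that it is a constant $b\geq0$. Then $f'\to F+cb$ at $-\infty$, while $f$ stays bounded. Hence
\begin{equation}
U(s,\cdot)\to b\ \text{ as }s\to-\infty,\qquad F=-cb .
\label{eq:minusinfty}
\end{equation}

\emph{Finite strips.} Let $0<\delta<1<B$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ near $]-\infty,0]$ and to $1$ on $[1,\infty[$. Let $T^{t_0}$ solve \eqref{eq:ADE} in $\{-1/\delta<s<0,\ t>t_0\}$, with value $\delta$ for $t=t_0$ and for $s=-1/\delta$, and value $\delta+(B-\delta)\zeta(t-t_0)$ for $s=0$. The solution takes values in $[\delta,B]$, so the problem is uniformly parabolic and $T^{t_0}$ is classical \cite{Lie}. By comparison, $T^{t_0}$ increases as $t_0\downarrow-\infty$ to a classical solution $T$ in the whole strip.

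Translations by $(-n\cdot e/c,n)$, $n\in\Z^d$, preserve the strip and permute the functions $T^{t_0}$. So $T=U(s,X)$ with $U$ periodic. For $\tau>0$, comparison in $\{-1/\delta<s<-c\tau,\ t>t_0\}$ gives $T^{t_0}\leq T(\cdot+\tau,\cdot)$. So $U$ is nondecreasing in $s$. Evaluating \eqref{eq:flux} at $s=-1/\delta$ gives $F\geq-c\delta$. Integrating it over $]-1,0[$ gives $|F|\leq C(B)$, and hence $|f'|\leq C(B)$.

\emph{The limit $\delta\to0$.} By (F2), a subsequence converges locally uniformly in $\{s<0\}$. The limit is nondecreasing, with $F\geq0$ and $f(0^-)=B^{m+1}$. By \eqref{eq:minusinfty}, $F=b=0$.

\emph{The limit $B\to\infty$.} Translate in time so that $g(0)=1$. By \eqref{eq:g} the right end of the domain tends to $+\infty$, and $g\leq1+C|s|$. By (F2), a subsequence converges locally uniformly on $\R\times\R^d$. The limit is nondecreasing, with $g(0)=1$ and $F=0$. It tends to $0$ at $-\infty$ by \eqref{eq:minusinfty}.
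\end{proof}

\section{Flatness down to the scale of the flow}\label{sec:flat}
\begin{defi}
A solution $p$ is $(\delta,k)$-flat in $Q_r(z_0)$ with slope $\xi$ if
$$
[L_\xi(z-z_0)-\delta r]^+\leq p(z)\leq[L_\xi(z-z_0)+\delta r]^++k\qquad\text{for }z\in Q_r(z_0).
$$
\end{defi}
The level $k$ is not multiplied by $r$. It leaves room for a small tail ahead of the front.

\begin{theo}\label{theo:flat}
Let $\xi\neq0$. There are $\delta_0,C>0$ and $\gamma\in\,]0,1[$, and for each $k\in\,]0,1/2]$ a radius $r_k$, with the following property. Let $p$ solve \eqref{eq:ADE} and be $(\delta,k)$-flat in $Q_R(z_0)$ with slope $\xi$, where $\delta\leq\delta_0$ and $3k\leq p(z_0)\leq1/k$. Then $p$ is $(C\delta+Cr^{-\gamma},2k)$-flat in $Q_r(z_0)$ with slope $\xi$ for all $r\in[r_k,R]$.
\end{theo}

We use the following result.
\begin{theo}[{\cite[Theorem 1]{KKV}}]\label{theo:KKV}
Let $\bar p$ solve the PME in $]-1,0]\times B_1$, with $[X_d+t-\delta]^+\leq\bar p\leq[X_d+t+\delta]^+$ and $\delta\leq\delta(m,d)$. Then in $]-\frac12,0]\times B_{1/2}$ the free boundary is a smooth hypersurface and $\bar p$ is smooth up to it. On the positivity set in this cylinder, $\partial_t\bar p-1$, $\nabla(\bar p-X_d)$ and each space-time derivative of $\nabla\bar p$ are $O(\delta)$.
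\end{theo}
By the equation, $\partial_t^2\bar p=O(\delta)$ as well. After a translation, a rotation and a scaling, the theorem applies to any slope and gives these estimates in a full neighborhood of the center of a two-sided cylinder.

\begin{lem}\label{lem:rate}
Let $p\leq A$ be a solution in $Q_1$ with the flow $V(X/\eps+Y)$, where $Y\in\R^d$ and $\eps\leq1$. Let $\bar p$ solve the PME in $Q_{1/2}$, with $\bar p=[p-\eps]^+$ on the parabolic boundary. Then $|p-\bar p|\leq C\eps^\beta$ in $Q_{1/4}$, where $C$ and $\beta\in\,]0,1]$ depend on $A$ but not on $\eps$ or $Y$.
\end{lem}
\begin{proof}
The exponent $\beta$ may decrease from line to line. Let $w=T-\bar T$ and $u=T^{m+1}-\bar T^{m+1}$. Both are $O(\eps^\beta)$ on the parabolic boundary. For each $t$ let $-\D\phi=w$ in $B=B_{1/2}$, with $\phi=0$ on $\partial B$. Since $w$ is bounded, $\phi(t,\cdot)$ is bounded in $\mathcal C^{1,1/2}(\overline B)$. Testing the two equations with $\phi$ gives
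$$
\frac12\frac{\dd}{\dd t}\int_B|\nabla\phi|^2+\int_Buw=-\int_{\partial B}u\,\partial_\nu\phi+\int_BV(X/\eps+Y)\cdot T\nabla\phi .
$$
By (F2), $T\nabla\phi$ is H\"older continuous in $X$, uniformly in $\eps$. The flow has mean zero on every cube of side $\eps$. Cutting $B$ into such cubes shows that the last integral is $O(\eps^\beta)$. Since $uw\geq|w|^{m+2}$, integration in time gives $\iint_{Q_{1/2}}|w|^{m+2}\leq C\eps^\beta$. We conclude by interpolation with the H\"older bounds for $T$ and $\bar T$ in $Q_{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:flat}]
We take $z_0$ as the origin, which only translates the flow, and set $c=|\xi|$.

\emph{One step.} We claim that there are $\theta,\delta_1,\gamma,C$, independent of $k$, for which the following holds. Assume that $p$ is $(\delta,k_1)$-flat in $Q_r$ with slope $\xi_1$, where
$$
c/2\leq|\xi_1|\leq2c,\qquad k\leq k_1\leq2k,\qquad r\geq r_k,\qquad r^{-\gamma}\leq\delta\leq\delta_1 .
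$$
Then $p$ is $(\delta/2,k_1+1/r)$-flat in $Q_{\theta r}$ with a slope $\xi_2$ such that $|\xi_2-\xi_1|\leq C\delta$.

Let $\eps=1/r$, $p^\eps=\eps p(\cdot/\eps)$ and $L_1=L_{\xi_1}$. Let $\bar p$ and $\beta$ be given by Lemma~\ref{lem:rate} applied to $p^\eps$. Since $k_1\leq1$ and $\eps\leq\delta$, comparison gives
$$
[L_1-2\delta]^+\leq\bar p\leq[L_1+\delta]^+\qquad\text{in }Q_{1/2}.
$$
By Theorem~\ref{theo:KKV}, in a fixed neighborhood of the origin we have $\{\bar p>0\}=\{t>h(X)\}$, and the first and second derivatives of $\bar p-L_1$ are $O(\delta)$ on this set. In particular $D^2h=O(\delta)$, and $h(0)=O(\delta)$.

Let $\bar z=(h(0),0)$, $\xi_2=\nabla\bar p(\bar z)$ and $L_2=L_{\xi_2}(\cdot-\bar z)$. Then $|L_2-L_1|\leq C\delta$ in $Q_1$. As $\partial_t\bar p=|\nabla\bar p|^2$ at $\bar z$, the function $L_2$ is the affine Taylor polynomial of $\bar p$ there. Let $\theta$ be small and $\delta_1\ll\theta$. At distance $O(\theta)$ from the origin, $L_2=O(\delta\theta^2)$ on the free boundary and $\partial_t(\bar p-L_2)=O(\delta\theta)$ above it. Hence
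\begin{equation}
[L_2-\eta]^+\leq\bar p\leq[L_2+\eta]^+\quad\text{in }Q_{2\theta},\qquad\eta=C\delta\theta^2 .
\label{eq:improved}
\end{equation}
Put $\omega=\eps^{\beta/4}$. We show that, for $r_k$ large,
\begin{equation}
[L_2-\eta-2\omega]^+\leq p^\eps\leq[L_2+\eta+2\omega]^++\eps(k_1+1/r)\qquad\text{in }Q_\theta .
\label{eq:transfer}
\end{equation}
The lower bound follows from \eqref{eq:improved} and Lemma~\ref{lem:rate}. So does the upper bound at points where $L_2+\eta\geq-\omega$.

Now let $(t,X)\in Q_\theta$ satisfy $L_2+\eta<-\omega$. Consider the cylinder $[t-C_1\delta,t]\times B_{\omega/3c}(X)$, which lies in $Q_{2\theta}$ if $\delta_1$ is small. On it $L_2+\eta\leq0$, so $\bar p=0$ and $p^\eps\leq C\eps^\beta$. If $C_1$ is a large constant, then $L_1+\delta\leq L_2+C\delta\leq0$ on its base. So $p^\eps\leq\eps k_1$ on the base, by the flatness assumption. In the original variables we apply Lemma~\ref{lem:tail} with
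$$
A=Cr^{1-\beta},\qquad\tau\leq r,\qquad\rho=r^{1-\beta/4}/3c,\qquad J=\log r .
$$
Its hypothesis holds for $r\geq r_k$. It gives $p^\eps(t,X)\leq\eps(k_1+1/r)$, which proves \eqref{eq:transfer}.

Since $k_1+1/r<3k\leq p(0)\leq1/k$, evaluating \eqref{eq:transfer} at the origin gives $|L_2(0)|\leq\eta+2\omega+\eps/k$. We may therefore replace $L_2$ by $L_{\xi_2}$ in \eqref{eq:transfer}, if we replace $\eta+2\omega$ by $2\eta+5\omega$. Fix $\theta$ so that $2\eta\leq\delta\theta/4$, then $\delta_1$, and take $\gamma=\beta/8$. For $r_k$ large we have $5\omega\leq\delta\theta/4$, and the claim follows.

\emph{Iteration.} Let $R_j=\theta^jR$ and $\delta_j'=2^{-j}\delta+R_j^{-\gamma}$, so that $\delta'_{j+1}\geq\delta'_j/2$. We have
$$
\sum_{i\leq j}\delta_i'\leq2\delta+CR_j^{-\gamma},\qquad\sum_{i\leq j}R_i^{-1}\leq CR_j^{-1}.
$$
If $\delta_0$ is small and $r_k$ is large, the claim can thus be iterated as long as $R_j\geq r_k$. It shows that $p$ is $(\delta_j',2k)$-flat in $Q_{R_j}$ with a slope within $C(\delta+R_j^{-\gamma})$ of $\xi$. This gives the theorem for $R_{j+1}<r\leq R_j$.
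\end{proof}

\begin{defi}
A \emph{front} with slope $\xi$ is a solution on $\R\times\R^d$ which, for all $\delta,k>0$, is $(\delta,k)$-flat with slope $\xi$ in $Q_R$ for all large $R$.

A \emph{flat sequence} with slope $\xi$ consists of solutions $p_j$ and points $z_j$ with two properties. The values $p_j(z_j)$ stay in a compact subset of $]0,\infty[$. For all $\delta,k>0$ there are $R_j\to\infty$ such that $p_j$ is $(\delta,k)$-flat with slope $\xi$ in $Q_{R_j}(z_j)$ for large $j$.
\end{defi}
The notion of front does not depend on the center of the cylinders. The two convergence assumptions of Theorem~\ref{theo:liouville} say exactly that $p$ is a front.

\begin{cor}\label{cor:fronts}
\begin{enumerate}
\item If $p$ is a front, $k\leq1/2$, $3k\leq p(z_0)\leq1/k$ and $r\geq r_k$, then in $Q_r(z_0)$
\begin{equation}
[L_\xi(z-z_0)-Cr^{1-\gamma}]^+\leq p(z)\leq[L_\xi(z-z_0)+Cr^{1-\gamma}]^++2k .
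\label{eq:front}
\end{equation}
\item The translates of a flat sequence have a subsequence that converges locally uniformly to a front with the same slope.
\end{enumerate}
\end{cor}
\begin{proof}
For the first part, let $R\to\infty$ and $\delta\to0$ in Theorem~\ref{theo:flat}. For the second, Theorem~\ref{theo:flat} bounds the translates locally, and (F2) gives a convergent subsequence. Since $\delta$ is arbitrary, the limit satisfies \eqref{eq:front} about one point for all small $k$.
\end{proof}

\section{Behavior at infinity}\label{sec:infinity}
Let $p$ be a front with slope $\xi=ce$. For each $X$, $p(t,X)$ tends to $0$ as $t\to-\infty$ and to $+\infty$ as $t\to+\infty$. Choose $h(X)$ with $p(h(X),X)=1$, and put $H(z)=t-h(X)$. By \eqref{eq:front} centered at $(h(X),X)$, the following hold uniformly:
\begin{equation}
\begin{gathered}
p\to0\ \text{ as }H\to-\infty,\qquad p\sim c^2H\ \text{ as }H\to+\infty,\\
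p\text{ is bounded where $H$ is bounded.}
\end{gathered}
\label{eq:H}
\end{equation}

\begin{prop}\label{prop:gradient}
There are $M_0,C,\gamma'>0$ such that every front with slope $\xi$ satisfies
$$
|\partial_tp-c^2|+|\nabla p-\xi|\leq Cp^{-\gamma'}\qquad\text{on }\{p\geq M_0\}.
$$
\end{prop}
\begin{proof}
Let $p(z)$ be large, so that $r=H(z)$ is comparable to $p(z)$. By \eqref{eq:front}, $p$ differs from a translate of $L_\xi$ by $O(r^{1-\gamma})$ in $Q_{\kappa r}(z)$, for a small constant $\kappa$. Rescale by the factor $r$. We obtain a solution in $Q_\kappa$, still denoted by $p$, which is bounded above and below and is $O(r^{-\gamma})$-close to a translate of $L_\xi$. Its flow $\tilde V$ is bounded and independent of time.

We apply linear parabolic estimates \cite{Lie} on successively smaller cylinders. The coefficient $mp$ in $\partial_tT=\nabla\cdot(mp\nabla T)-\tilde V\cdot\nabla T$ is H\"older continuous, so $\nabla T$ is bounded and H\"older continuous. Then $\partial_tT-mp\D T$ is bounded, so $v=\partial_tT$ is bounded in $L^2$. Finally
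$$
\partial_tv=\nabla\cdot\big(mp\nabla v+(m\nabla p-\tilde V)v\big),
$$
so $v$ is bounded and H\"older continuous by the De Giorgi--Nash--Moser theorem. Thus $p$ is bounded in $\mathcal C^{1,\alpha}$ in space and time, independently of $r$. Interpolation with the bound $O(r^{-\gamma})$ finishes the proof.
\end{proof}

In particular, uniformly over fronts and for bounded $y\in\R^{1+d}$,
\begin{equation}
p(z+y)-p(z)\to L_\xi(y)\qquad\text{as }p(z)\to\infty .
\label{eq:increment}
\end{equation}

\begin{prop}\label{prop:components}
If $p$ is a front and $t_0\in\R$, then $p(t_0,\cdot)$ is unbounded on every connected component of $\{p(t_0,\cdot)>0\}$.
\end{prop}
\begin{proof}
Let $\omega$ be a component, and put
$$
\Omega=\{(t,X):\ t\leq t_0,\ p(t,X)>0,\ \Phi_{t_0-t}X\in\omega\}.
$$
By (F4), $\Omega$ is open and closed in $\{p>0,\ t\leq t_0\}$. So $p\mathbf 1_\Omega$ is continuous, and it solves the equation where it is positive. It is not zero, and it tends to $0$ on $B_{c|t|/2}$ as $t\to-\infty$. By Corollary~\ref{cor:ancient} it is unbounded.

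Take $(t,X)\in\Omega$ with $p(t,X)$ large. By Proposition~\ref{prop:gradient}, $p(t,\cdot)$ increases along the half-line $X+\R^+e$. This half-line therefore lies in the slice of $\Omega$ at time $t$, and its image under $\Phi_{t_0-t}$ lies in $\omega$. The image is at bounded distance from the half-line, so $p(t_0,\cdot)$ is unbounded on it.
\end{proof}

\begin{prop}\label{prop:wavefront}
Every wave with slope $\xi$ is a front with slope $\xi$. Its profile satisfies $P=cs+\mathrm{const}+O(s^{-\gamma'})$ as $s\to+\infty$.
\end{prop}
\begin{proof}
At $-\infty$ we have $f\to0$ and $f'\to F$. So $F=0$ and \eqref{eq:g} holds. If $g$ were bounded, $p$ would be bounded by (F2), and zero by Corollary~\ref{cor:ancient}. So $g$ is unbounded.

Let $R=g(s_0)$ be large, and $z_0=(s_0/c,0)$. By \eqref{eq:g}, $g=O(R)$ for $s-s_0=O(R)$. Hence (F2) applies to $R^{-1}p(z_0+Rz)$ with uniform constants. The points $((s_0-X\cdot e)/c,X)$, $X\in[0,1]^d$, are at bounded distance from $z_0$. So the oscillation of $P(s_0,\cdot)$ is $O(R^{1-\alpha})$ for some $\alpha>0$. As $g(s_0)$ lies between the extrema of $P(s_0,\cdot)$, we get $P(s_0,\cdot)=R(1+O(R^{-\alpha}))$. Since $\langle V\rangle=0$, \eqref{eq:g} gives $g'(s_0)=c+O(R^{-\alpha})$. It follows that $g'\to c$ and $P\sim cs$ uniformly at $+\infty$. Thus $p$ is a front.

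Now Proposition~\ref{prop:gradient} gives $\nabla_XP=\nabla p-e\,\partial_tp/c=O(s^{-\gamma'})$. Hence $P=g+O(s^{-\gamma'})$. Using \eqref{eq:g} again, $g'=c+O(s^{-1-\gamma'})$, and we integrate.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
Both uniqueness arguments rely on one form of the strong maximum principle.
\begin{lem}\label{lem:strong}
Let $p_1$ be a front and $p_2$ a solution on $\R\times\R^d$.
\begin{enumerate}
\item If $\mu[p_1,p_2]=0$, and $p_1\leq p_2$ on $\{p_1\geq M\}$ for some $M$, then $p_1\leq p_2$ everywhere.
\item If $p_1\leq p_2$, with equality at a point where $p_1>0$, then equality holds at points where $p_1$ is arbitrarily large.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w=[T_1-T_2]^+$ in the first case and $w=T_2-T_1$ in the second. Near a zero of $w$ in $\{p_1>0\}$, both solutions are positive and smooth. There $w\geq0$ solves $\partial_tw+V\cdot\nabla w=\D(aw)$ in the sense of distributions, where $a=(m+1)\int_0^1(\lambda T_1+(1-\lambda)T_2)^m\dd\lambda$ is smooth and positive. So $w$ is smooth, and by the strong maximum principle it vanishes nearby on the same time slice. Hence $w(t,\cdot)$ is either positive or identically zero on each component of $\{p_1(t,\cdot)>0\}$. Both statements now follow from Proposition~\ref{prop:components}.
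\end{proof}

\begin{theo}\label{theo:unique}
The wave with slope $\xi$ is unique up to time translation.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:wavefront} we may translate two waves so that $P_i-cs\to0$ at $+\infty$. Let $\tau>0$, and let $W(s,X)$ be the profile of $[T_1-T_2(\cdot+\tau,\cdot)]^+$. It vanishes for large $s$ and tends to $0$ at $-\infty$. In the variables $(s,X)$ the measure \eqref{eq:kato} is periodic in $X$, with mean
$$
\langle aW\rangle''-\langle(c+V\cdot e)W\rangle' .
$$
Test this with $\zeta(s/R)$, where $\zeta\geq0$ has compact support and equals $1$ on $[-1,1]$. For $R$ large the result is at most $C\sup_{s\leq-R}W$, which tends to $0$. So the measure vanishes, and Lemma~\ref{lem:strong} gives $p_1\leq p_2(\cdot+\tau,\cdot)$. Let $\tau\to0$ and exchange the two waves.
\end{proof}

Let $y\in\R\times\Z^d$ with $L_\xi(y)>0$. We call a level $M>0$ \emph{admissible} for $(\xi,y)$ if every front $q$ with slope $\xi$ satisfies $q(\cdot+y)>q$ on $\{q\geq M\}$. By \eqref{eq:increment} such levels exist, and one level works for all slopes near $\xi$.

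\begin{prop}\label{prop:criterion}
Let $(p_j,z_j)$ be a flat sequence with slope $\xi$. Assume that for each $y\in\mathbb Q\times\Z^d$ with $L_\xi(y)>0$ there is an admissible level $M$ such that
$$
\mu[p_j,p_j(\cdot+y)]\big(Q_r(z_j)\cap\{p_j<M+1\}\big)\to0\qquad\text{for every }r .
$$
Then $d_\xi(p_j,z_j)\to0$.
\end{prop}
\begin{proof}
Let the front $q$ be a limit of the translates. The measure $\mu[q,q(\cdot+y)]$ vanishes in $\{q<M+1\}$ by assumption, and in $\{q>M\}$ by admissibility. By Lemma~\ref{lem:strong}, $q\leq q(\cdot+y)$. By continuity this holds for all $y\in\R\times\Z^d$ with $L_\xi(y)\geq0$. So $q$ is invariant under the translations with $L_\xi(y)=0$, and by \eqref{eq:H} it is a wave. We conclude with Corollary~\ref{cor:fronts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:liouville}]
Fix $\kappa>0$ with $c_*(e)+2\kappa<c$. For $z'=(t',X')\in D_\kappa(z)$ we then have
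\begin{equation}
L_\xi(z'-z)\leq C-c\kappa(t-t'),\qquad|z'-z|\leq C(1+t-t').
\label{eq:conegeometry}
\end{equation}

\emph{Step 1: $p=0$ where $H$ is very negative.} Let $H(z)\leq-M_1$ and $z_0=(h(X),X)$. If $M_1$ is large, \eqref{eq:conegeometry} shows that all $z'\in D_\kappa(z)$ satisfy
$$
L_\xi(z'-z_0)\leq-\kappa_1|z'-z_0|,\qquad|z'-z_0|\geq M_1,
$$
with $\kappa_1>0$ independent of $M_1$. By \eqref{eq:front}, for $M_1$ large, $p$ is below the threshold $\eta$ of Lemma~\ref{lem:cone} on $D_\kappa(z)$. It also tends to $0$ there as $t'\to-\infty$. That lemma gives $p(z)=0$.

Together with \eqref{eq:H}, this shows that $H$ is bounded on $\{0<p\leq1\}$. Using \eqref{eq:front} centered at $(h(0),0)$, we deduce
\begin{equation}
|X\cdot e+ct|\leq C(1+|z|)^{1-\gamma}\qquad\text{on }\{0<p\leq1\},
\label{eq:layer}
\end{equation}
with a constant that may depend on $p$.

\emph{Step 2: there is $\eta_1\in\,]0,1]$ such that any solution $q$ on $\R\times\R^d$ with $p\leq q$ on $\{p\geq\eta_1\}$ satisfies $p\leq q$ everywhere.} Let $w$ and $a$ be as in (F3) for the pair $(p,q)$. Where $w>0$ we have $0<p<\eta_1$ and $a\leq m\eta_1$. Take $\ell$ from Lemma~\ref{lem:cone} with $c_*(e)<c'<c$, and put
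$$
\phi=\exp\big(-\ell-\nu\sqrt{1+|X|^2}\big).
$$
If $\nu$ and $\eta_1$ are small, then $\partial_t\phi+V\cdot\nabla\phi+a\D\phi\leq0$ where $w>0$. On the same set, \eqref{eq:layer} gives
$$
\phi\leq\exp\big((c-c')t-\nu|X|+C(1+|z|)^{1-\gamma}\big).
$$
So $\int w\phi\,\dd X$ is finite and tends to $0$ as $t\to-\infty$. By \eqref{eq:kato} it is nonincreasing in $t$. Hence $w=0$.

\emph{Step 3: sliding.} Fix $n\in\Z^d$. Put $p_\tau=p(\cdot+(\tau,n))$ and $\tau_0=-n\cdot e/c$, so that $L_\xi(\tau_0,n)=0$.

We first check that $p_\tau\geq p$ for large $\tau$. Choose $M$ such that $p_{\tau_0+1}>p$ and $\partial_tp>0$ on $\{p\geq M\}$. On this set $p_\tau>p$ for all $\tau\geq\tau_0+1$. On $\{\eta_1\leq p\leq M\}$, \eqref{eq:front} gives $p_\tau\geq M$ for large $\tau$. Step 2 takes care of the remaining points.

Let $\tau^*=\inf\{\tau>\tau_0:\ p_\tau\geq p\}$, so that $p_{\tau^*}\geq p$. Suppose $\tau^*>\tau_0$, and let $\tau_j\uparrow\tau^*$. By Step 2 there are points $z_j$ with $p(z_j)\geq\eta_1$ and $p_{\tau_j}(z_j)<p(z_j)$. By \eqref{eq:increment}, $p(z_j)$ is bounded. So $(p,z_j)$ is a flat sequence, and a subsequence of its translates converges to a front $q$. It satisfies $q_{\tau^*}\geq q$, with equality at a point where $q\geq\eta_1$. By Lemma~\ref{lem:strong}, equality holds at points where $q$ is arbitrarily large. This contradicts \eqref{eq:increment}, since $L_\xi(\tau^*,n)>0$.

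Hence $p(\cdot+(\tau_0,n))\geq p$. Replacing $n$ by $-n$ gives equality. By \eqref{eq:H}, $p$ is a wave.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:waves}]
Existence, monotonicity, uniqueness and the expansion are Theorems~\ref{theo:existence} and~\ref{theo:unique} and Proposition~\ref{prop:wavefront}. For a wave, $s-cH$ is bounded, so part 1 follows from Step 1 above.

Let $c<c_*(e)$. Choose $v\in\ext\Rot$ with $v\cdot e=-c_*(e)$, and $Y$ as in \eqref{eq:generic}. For any $t$, the variable $s$ tends to $+\infty$ along the backward streamline $(t-\sigma,\Phi_{-\sigma}Y)$ as $\sigma\to+\infty$. So $p>0$ there for $\sigma$ large, and (F4) gives $p(t,Y)>0$.
\end{proof}

\section{Limit $\eps\to0$ and the free boundary}\label{sec:limit}
To cover Main Theorem~\ref{main:stability} as well, we allow the data to depend on $\eps$. In this section $p^\eps$ is a solution for $t\geq0$ with the flow $V(X/\eps)$, and we assume:
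\begin{quote}
(H) $p^\eps\leq C(1+t+|X|)$; $p^\eps(0,\cdot)\to\bar p_0$ locally uniformly; and on each compact set disjoint from $\supp\bar p_0$, $p^\eps(0,\cdot)=0$ for small $\eps$.
\end{quote}
The solution of the PME with datum $\bar p_0$ is $\bar p$. The notations $S$, $S^\eps$ and $p_\eps$ are those of the introduction.

\subsection{Limit of the supports}
\begin{lem}\label{lem:convergence}
We have $p^\eps\to\bar p$ locally uniformly in $\{t>0\}$, and $p^\eps/\eps\to0$ locally uniformly in $\{t\geq0\}\setminus S$.
\end{lem}
\begin{proof}
By (F2), subsequences converge locally uniformly in $\{t>0\}$. Since $V(\cdot/\eps)\rightharpoonup0$, any limit solves the PME with initial trace $\bar p_0$. Nonnegative solutions of the PME are determined by their initial trace \cite{DK}, so the limit is $\bar p$.

Let $(t,X)\notin S$. By (F4) for the PME, $S$ is disjoint from $[0,t+\rho]\times\overline B_{3\rho}(X)$ for some $\rho>0$. Apply Lemma~\ref{lem:tail} to $p_\eps$ with $k=J=1$ and $A=C/\eps$. It gives $\tau_1>0$ such that $p^\eps\leq2\eps$ on $[0,\tau_1]\times B_{2\rho}(X)$ for small $\eps$. Hence $p^\eps\to0$ uniformly on $[0,t+\rho]\times B_{2\rho}(X)$. Apply the lemma again, now with any $k$, with $A=o(1/\eps)$ and with $J=|\log\eps|$. It gives $p^\eps/\eps\leq k+\eps$ on $[0,t+\rho]\times B_\rho(X)$ for small $\eps$.
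\end{proof}

\begin{prop}\label{prop:supports}
The inclusions \eqref{eq:supports} hold under (H).
\end{prop}
\begin{proof}
Let $\bar p(t,X)>0$ with $t>0$. Let $v\in\ext\Rot$, and take $Y$ as in \eqref{eq:generic}. Choose $X_\eps\in\eps(Y+\Z^d)$ with $X_\eps\to X$. Then $p^\eps(t,X_\eps)>0$ for small $\eps$. By (F4), $p^\eps>0$ at the point $(t+\sigma,\eps\Phi_{\sigma/\eps}(X_\eps/\eps))$, which tends to $(t+\sigma,X+\sigma v)$. Taking closures gives the first inclusion.

Let $z_0\notin S+\Cone(\Rot)$, with $t_0\geq0$. The compact set $(z_0-\Cone(\Rot))\cap\{t\geq0\}$ has a compact neighborhood $N$ in $\{t\geq0\}$ that is disjoint from $S$. Fix $\kappa$ small. For $z$ near $z_0$ and $\eps$ small, $\eps D_\kappa(z/\eps)\cap\{t\geq0\}\subset N$. On $N$ we have $p^\eps/\eps\to0$ uniformly, and $p^\eps=0$ at $t=0$ for small $\eps$. Lemma~\ref{lem:cone}, applied to $p_\eps$, gives $p^\eps(z)=0$. So $z_0\notin\limsup S^\eps$.
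\end{proof}

\subsection{Microscopic profile}
\begin{prop}\label{prop:regular}
Let $z_*$ be a regular point of $\bar p$, with $\nabla\bar p(z_*)=\xi=ce$. Let $z_\eps\to z_*$ be such that $p^\eps(z_\eps)/\eps$ stays in a compact subset of $]0,\infty[$.
\begin{enumerate}
\item $(p_\eps,z_\eps/\eps)$ is a flat sequence with slope $\xi$.
\item If $c>c_*(e)$, then $d_\xi(p_\eps,z_\eps/\eps)\to0$.
\item If in addition $S\cap(z_*-\Cone(\Rot))=\{z_*\}$, this holds with convergence of the supports.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L=L_\xi(\cdot-z_*)$. Given $\delta$, choose $\rho$ so that $[L-\delta\rho/2]^+\leq\bar p\leq[L+\delta\rho/2]^+$ in $Q_{2\rho}(z_*)$. Use the second statement of Lemma~\ref{lem:convergence} where $L\leq-2\delta\rho/3$, and the first statement elsewhere. For any $k$ and small $\eps$, it follows that $p_\eps$ is $(\delta,k)$-flat in $Q_{\rho/\eps}(z_\eps/\eps)$. This proves part 1. Part 2 follows from Corollary~\ref{cor:fronts} and Theorem~\ref{theo:liouville}.

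For part 3, let translates $q_\eps$ converge to a wave $q$. Clearly $\supp q\subset\liminf\supp q_\eps$. Fix $z_0=(t_0,X_0)\notin\supp q$, and let $z(\tau)=(t_0-\tau,\Phi_{-\tau}X_0)$. We show that for each $\sigma>0$ there is a neighborhood of $z(\sigma)$ on which $q_\eps=0$ for small $\eps$. This suffices, because every point outside $\supp q$ is of the form $z(\sigma)$ for a nearby $z_0$.

Choose $\kappa$ so small that $c_*(e)+2\kappa<c$ and that the cone
$$
\mathcal K=\{(t_*-\sigma,X):\ 0\leq\sigma\leq t_*,\ \dist(X,X_*-\sigma\Rot)\leq\kappa\sigma\}
$$
meets $S$ only at $z_*$. Near $z_*$ this is possible by regularity, and elsewhere by compactness. Let $\eta$ be the corresponding threshold in Lemma~\ref{lem:cone}.

The first part of Lemma~\ref{lem:cone}, with $c'=c-\kappa$, gives $L_\xi(z(\tau))\leq C(z_0)-c\kappa\tau$. By \eqref{eq:conegeometry}, for $\tau$ large all the cones $D_\kappa(z)$ with $z\in Q_1(z(\tau))$ lie in
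$$
\{z':\ t'\leq-\tau/2,\ L_\xi(z')\leq-\kappa_1|z'|\},
$$
with $\kappa_1>0$ independent of $\tau$. Take $\delta\ll\kappa_1$ and $k\ll\eta$, and let $\rho$ be as in part 1. If $\tau$ is fixed large enough, Theorem~\ref{theo:flat} gives $q_\eps\leq\eta$ on the part of these cones inside $Q_{\rho/2\eps}$. In the macroscopic variables, the remaining part lies within $o(1)$ of $\mathcal K\setminus Q_{\rho/4}(z_*)$, a compact set disjoint from $S$. There $q_\eps\leq\eta$ by Lemma~\ref{lem:convergence}, and $q_\eps$ vanishes at the initial time. By Lemma~\ref{lem:cone}, $q_\eps=0$ in $Q_1(z(\tau))$ for small $\eps$.

It remains to carry this information along the streamline. On $\{t_0-\tau\leq t\leq t_0\}$ let
$$
\ell=\Lambda|\Phi_{t_0-t}X-X_0|^2+t-t_0,\qquad\text{so that}\quad\partial_t\ell+V\cdot\nabla\ell=1 .
$$
For $\Lambda$ large, the base of the tube $D=\{\ell\leq1\}$ lies in $Q_1(z(\tau))$. Moreover $q=0$ on $D$, by (F4) and since $q$ vanishes near $z_0$. So $q_\eps\to0$ uniformly on $D$. Lemma~\ref{lem:barrier} gives $q_\eps=0$ on $\{\ell\leq0\}$ for small $\eps$. This set is a neighborhood of $z(\sigma)$ for $0<\sigma<\tau$, and $\tau$ is arbitrarily large.
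\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:homog}]
Assumption (H) holds, so Lemma~\ref{lem:convergence} and Proposition~\ref{prop:supports} apply.

\emph{Part 1.} If $V$ has a constant direction, $\Rot$ is a point or a segment. The same is true if $d=2$, by the theorem of Franks and Misiurewicz \cite{FM} that the rotation set of a flow on $\T^2$ is a point or a segment. Since $0\in\Rot$, each $v\in\Rot$ then equals $\lambda v'$ with $v'\in\ext\Rot$ and $0\leq\lambda\leq1$. We have
$$
(\sigma,\sigma v)=((1-\lambda)\sigma,0)+(\lambda\sigma,\lambda\sigma v'),
$$
and $S$ is stable under positive time translations. So the two bounds in \eqref{eq:supports} coincide. In any dimension, if $\Rot=\{0\}$ they both equal $S$. If $\Rot\neq\{0\}$, the lower bound contains a ray with nonzero velocity. The set $S$ does not, by comparison with a Barenblatt solution.

\emph{Part 3.} By Lemma~\ref{lem:convergence}, $h^\eps\to h$ locally uniformly in $G$. So part 3 is Proposition~\ref{prop:regular}.

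\emph{Part 2.} Put $z_\eps(X)=(h^\eps(X),X)$. Fix $y\in\mathbb Q\times\Z^d$ and $X_*\in G$ with $L_{\xi(X_*)}(y)>0$. Let $z_*=(h(X_*),X_*)$, and let $M$ be admissible for $y$ and all slopes near $\xi(X_*)$. Let $w=[T_\eps-T_\eps(\cdot+y)]^+$.

There is a neighborhood $N$ of $z_*$ such that, for small $\eps$,
\begin{equation}
w=0\qquad\text{on }\{M\leq p_\eps\leq M+2\}\cap\eps^{-1}N .
\label{eq:band}
\end{equation}
Otherwise Proposition~\ref{prop:regular} and Corollary~\ref{cor:fronts} would give a front $q$ with slope $\xi(X_*)$ and $q(\cdot+y)\leq q$ at a point where $q\geq M$.

By \eqref{eq:band}, $\tilde w=w\mathbf 1_{\{p_\eps<M+1\}}$ is continuous in $\eps^{-1}N$. Replacing $w$ by $\tilde w$ in \eqref{eq:kato} gives the restriction $\tilde\mu_\eps$ of $\mu[p_\eps,p_\eps(\cdot+y)]$ to $\{p_\eps<M+1\}$. The functions $\tilde w(\cdot/\eps)$ and $(a\tilde w)(\cdot/\eps)$ are uniformly bounded. They tend to $0$ outside $S$ by Lemma~\ref{lem:convergence}, and in $\{\bar p>0\}$ because $p^\eps/\eps\to\infty$ there. If $N$ is small, they therefore tend to $0$ almost everywhere in $N$. Testing with $\zeta(\eps z)$, where $0\leq\zeta\in\mathcal C_c^\infty(N)$ equals $1$ on a neighborhood $N'$ of $z_*$, we get
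$$
\tilde\mu_\eps(\eps^{-1}N')\leq C\eps^{-d}\int_N\tilde w(z/\eps)\,\dd z=o(\eps^{-d}).
$$
Let $B$ be a small ball about $X_*$. A point $(t,Y)$ can lie in $Q_r(z_\eps(X)/\eps)$ only if $|X-\eps Y|<r\eps$. By Fubini's theorem, for every $r$,
$$
\int_B\tilde\mu_\eps\big(Q_r(z_\eps(X)/\eps)\big)\,\dd X\leq C(r\eps)^d\,\tilde\mu_\eps(\eps^{-1}N')\to0 .
$$
For each $y$, countably many such balls cover $\{X\in G:\ L_{\xi(X)}(y)>0\}$. A diagonal extraction over $y$, these balls and $r\in\mathbb N$ gives a subsequence along which the hypothesis of Proposition~\ref{prop:criterion} holds for almost every $X\in G$. This proves \eqref{eq:profile}.
\end{proof}

\section{Stability}\label{sec:stability}
\begin{proof}[Proof of Main Theorem~\ref{main:stability}]
Let $\xi=ce$. For $\Lambda$ large, comparison with an affine subsolution and an affine supersolution gives
\begin{equation}
\frac c2\big[X\cdot e-\|V\|_\infty t-\Lambda\big]^+\leq p(t,X)\leq\Lambda\big[X\cdot e+(\Lambda+\|V\|_\infty)t+\Lambda\big]^+ .
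\label{eq:affine}
\end{equation}
Let $(t_j,X_j)$ be any points with $t_j\to\infty$. Put $\eps=1/t_j$ and $\lambda_j=X_j\cdot e/t_j$, and choose $n_j\in\Z^d$ at bounded distance from $X_j-(X_j\cdot e)e$. The functions
$$
p^\eps(t,X)=\eps p(t/\eps,X/\eps+n_j)
$$
satisfy (H) with $\bar p_0=c[X\cdot e]^+$. So $\bar p=[L_\xi]^+$, and all its free boundary points with $t>0$ are regular. The point $(t_j,X_j)$ becomes $(1,\lambda_je+o(1))$.

\emph{Part 1.} The slice of $S+\Cone(\Rot)$ at $t=1$ is $\{X\cdot e\geq-\max\{c,c_*(e)\}\}$. If $p(t_j,X_j)>0$, then $\lambda_j$ is bounded below by \eqref{eq:affine}, and Proposition~\ref{prop:supports} gives $\liminf\lambda_j\geq-\max\{c,c_*(e)\}$. Conversely, the support advances at least at speed $c$ by Lemma~\ref{lem:convergence}. It advances at least at speed $c_*(e)$ by (F4), applied to a lattice translate of the orbit \eqref{eq:generic} with $v\cdot e=-c_*(e)$ that starts in $\{p_0>0\}$.

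\emph{Part 2.} Suppose that $p(t_j,X_j)$ stays in a compact subset of $]0,\infty[$. Then $\lambda_j$ is bounded by \eqref{eq:affine}, and Lemma~\ref{lem:convergence} forces $\lambda_j\to-c$. By Proposition~\ref{prop:regular}, $(p,z_j)$ is a flat sequence, whatever $c>0$. If $c>c_*(e)$, then $L_\xi<0$ on $-\Cone(\Rot)\setminus\{0\}$. So the cone condition of that proposition holds, and part 2 follows.

\emph{Part 3.} By uniqueness, $p$ is a solution on the cylinder $\R\times\T^{d-1}$. Fix $y\in\mathbb Q\times\Z^d$ with $L_\xi(y)>0$ and an admissible level $M$, and let $w=[T-T(\cdot+y)]^+$. There is $t_1$ such that $w=0$ on $\{M\leq p\leq M+2,\ t\geq t_1\}$. Otherwise the flat sequences of the previous paragraph would give a front contradicting admissibility.

By \eqref{eq:affine}, $\tilde w=w\mathbf 1_{\{p<M+1\}}$ has compact support in the cylinder on bounded time intervals. Integrating \eqref{eq:kato} for $\tilde w$ over the cylinder, we find
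$$
\mu[p,p(\cdot+y)]\big(\{t>t_1,\ p<M+1\}\big)\leq\int_{\R\times\T^{d-1}}\tilde w(t_1,X)\,\dd X<\infty .
$$
As $t_j\to\infty$, the mass of $Q_r(z_j)\cap\{p<M+1\}$ tends to $0$ for every $r$. Proposition~\ref{prop:criterion} gives $d_\xi(p,z_j)\to0$.
\end{proof}

\end{document}
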